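\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc]{appendix}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\conf}{\operatorname{Conf}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Nm}{\operatorname{N}}

\title{Lyndon words and Gauss sums of composite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound sums of Gauss sums over the primes of $\ff_q[t]$. Let $n\ge 3$ be odd and squarefree, and let $q>2^n$. We show that the normalized Gauss sums of order $n$ or $2n$, summed over the primes of norm $X$, are $O(X^{1/2+1/n}(\log X)^C)$. This is the exponent expected from Patterson's conjecture. It was known for prime $n$ by work of Ma, who asked what happens for general orders. The bound persists after twisting by a Dirichlet character of squarefree modulus, with a loss that is an arbitrarily small power of the modulus when $q$ is large. For orders that are not squarefree we obtain a weaker explicit exponent.

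The proof rests on a bound for the Betti numbers of all rank one local systems on coloured configuration spaces of the plane, given by an explicit product over Lyndon words. For squarefree orders this bound determines the optimal vanishing slope of the braid group homology that governs Gauss sums.
\end{abstract}

\tableofcontents

\section{Introduction}

Kummer noticed in 1846 that cubic Gauss sums at primes seem to favour the positive real direction. Heath-Brown and Patterson \cite{hbp} showed that they are nevertheless equidistributed. Patterson \cite{patterson78} had explained Kummer's observation by conjecturing a bias of lower order: the normalized sums at primes of norm at most $X$ should add up to a constant times $X^{5/6}/\log X$. Dunn and Radziwi\l\l\ \cite{dr} proved this under the generalized Riemann hypothesis, and an unconditional proof has been announced in \cite{openai}. The exponent comes from Kubota's Dirichlet series of Gauss sums of order $n$, which has a pole at $\frac12+\frac1n$. For $n=4$ the corresponding exponent $\frac34$ was conjectured by David, Dunn, Hamieh and Lin \cite{ddhl}. The pole controls the sum over all moduli, and the difficulty is to sieve for primes without losing a power of $X$.

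Over $\ff_q[t]$ the analogue of Kubota's series was studied by Hoffstein \cite{hoffstein} and Patterson \cite{patterson07}. David, Florea and Lal\'in \cite{dfl} used it to find cancellation in shifted Gauss sums over primes. In this setting there is also a topological approach. Up to an elementary factor, the Gauss sum at a prime is a character of its discriminant. The sum over primes is therefore a combination of traces of Frobenius on the twisted cohomology of configuration spaces, and by Deligne's theory of weights a vanishing range for this cohomology gives cancellation. Ellenberg, Tran and Westerland \cite{etw} identified such cohomology with that of \emph{quantum shuffle algebras} (see also Kapranov and Schechtman \cite{ks}). Applications to character sums were developed by Hoang \cite{hoang}, Ellenberg and Shusterman \cite{es}, and Ma \cite{ma}.

\subsection{Composite orders and a question of Ma}

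Ma \cite{ma} proved an upper bound with exponent $\frac12+\frac1n$ for Gauss sums whose order $n$ is a prime power, and for order $2n$ when $n$ is an odd prime power. For an arbitrary order $o$ with $\omega(o)$ distinct prime factors he obtained the exponent
\[
\frac12+\frac{2^{\omega(o)-1}}{o}.
\]
In degree $d$ these bounds carry a further factor of about $4^d$. The argument uses the centre of the braid group, which forces the homology in degree $d$ to vanish unless $o$ divides $d(d-1)$. This congruence has $2^{\omega(o)}$ solutions modulo $o$, so every additional prime factor costs a factor of two.

Ma raised the question of the true exponent for general orders. On the evidence of the case $o=12$ he suggested that it is $\frac12+\frac1o$. Here $o$ should be halved when $o\equiv2\pmod 4$, since an odd order and its double lead to the same homology.

We prove the suggested upper bound for every squarefree order, with no restriction on the number of prime factors. For example, for orders $105$ and $210$ the best exponent in \cite{ma} is $\frac12+\frac1{35}+\varepsilon$, and ours is $\frac12+\frac1{105}$.

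\subsection{Main algebraic input: Lyndon words}

We make no use of the centre of the braid group. A quantum shuffle algebra has a basis of words, and we keep only the lexicographically largest possible term in each product. What remains is a twisted tensor product of algebras on a single letter, one for each \emph{Lyndon word}, and the homology of these is known.

In the case of Gauss sums of odd order $n$, a Lyndon word of length $e$ behaves like a letter with braiding $\pm\xi^{e^2}$, where $\xi$ has order $n$. If this braiding has order $N>1$, the word contributes a family of homology classes that repeats every $Ne$ strands. Now $n$ divides $Ne^2$. When $n$ is squarefree it therefore divides $Ne$, and no family can repeat more often than every $n$ strands. This is the source of the exponent $\frac12+\frac1n$.

The ingredients have a long history. The triangularity of shuffles of Lyndon words is due to Radford \cite{radford}. Quantum versions were used by Kharchenko \cite{kharchenko}, Rosso \cite{rosso} and Leclerc \cite{leclerc} to construct bases of Poincar\'e--Birkhoff--Witt type. Degenerating along such a basis in order to study cohomology goes back to Ginzburg and Kumar \cite{gk} for small quantum groups; see also \cite{mpsw}. We apply this method to the whole shuffle algebra. There are then infinitely many generators, but the long ones contribute only a convergent product.

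\subsection{Statement of main results}

Let $\chi$ be a nontrivial character of $\ff_q^\times$. For a monic polynomial $f$ we write $g_\chi(f)$ for the normalized Gauss sum, defined in Section \ref{not-conv}. It has absolute value $1$ when $f$ is squarefree. The letter $\pi$ denotes a monic irreducible polynomial.

\subsubsection{Gauss sums over primes}

\begin{thm}\label{thm:squarefree}
Let $n\ge3$ be odd and squarefree. There is a constant $C=C(n)$ such that, if $q>2^n$ and $\chi$ has order $n$ or $2n$, then for all $d\ge1$,
\[
\Big|\sum_{\deg\pi=d}g_\chi(\pi)\Big|\le (qd)^C\,q^{(\frac12+\frac1n)d}.
\]
\end{thm}

This is a special case of a statement that allows twists and other orders. For $n=\prod p^{a_p}$ put $\kappa(n)=\prod p^{\lceil a_p/2\rceil}$. Thus $n\mid k^2$ if and only if $\kappa(n)\mid k$, and $\kappa(n)=n$ when $n$ is squarefree.

\begin{thm}\label{thm:twisted}
Suppose that $\chi^2$ has order $n\ge2$. Put $\nu=\kappa(n)$ and assume $q>2^\nu$. Let $\lambda$ be any Dirichlet character to a squarefree modulus $M\in\ff_q[t]$. Then for all $d\ge1$,
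\begin{equation}\label{eq:main}
\Big|\sum_{\deg\pi=d}\lambda(\pi)g_\chi(\pi)\Big|\le (qd)^C\,\big(1-2q^{-1/\nu}\big)^{-\deg M}\,q^{(\frac12+\frac1\nu)d},
\end{equation}
where $C$ depends only on $\nu$.
\end{thm}

The middle factor is at most $q^{\varepsilon\deg M}$ once $q$ is large in terms of $\nu$ and $\varepsilon$. The same estimate holds for shifted Gauss sums and for primes in arithmetic progressions (Corollary \ref{cor:shift}). Theorem \ref{thm:twisted} also improves on \cite{ma} for many orders that are not squarefree. For order $60$ it gives $\frac12+\frac1{30}$ in place of $\frac12+\frac1{20}$.

\subsubsection{Homology of braid groups}

Let $c=(c_{ij})$ be an $r\times r$ matrix of nonzero complex numbers. Let $V_c$ be the braided vector space with basis $v_1,\dots,v_r$ and braiding
\[
v_i\otimes v_j\longmapsto -c_{ij}\,v_j\otimes v_i.
\]
For a word $\alpha=i_1\cdots i_e$ in the letters $1,\dots,r$ put $|\alpha|=e$ and $c_\alpha=\prod_{a,b=1}^{e}c_{i_ai_b}$. For $\gamma\in\cc^\times$ put
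\[
P_\gamma(T,z)=
\begin{cases}
\dfrac{(1+Tz)(1+Tz^N)}{1-T^2z^N}&\text{if $\gamma$ has finite order $N\ge2$,}\\[2ex]
1+Tz&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:product}
There is a coefficientwise inequality
\[
\sum_{j,d}\dim H_{d-j}(B_d,V_c^{\otimes d})\,T^jz^d\ \preceq\ \prod_{\alpha}P_{c_\alpha}\big(T,z^{|\alpha|}\big),
\]
where $\alpha$ runs over the Lyndon words in the letters $1,\dots,r$.
\end{thm}

\begin{thm}\label{thm:slope}
Let $\xi$ be a root of unity such that $\xi^2$ has odd squarefree order $n\ge3$. Let $V$ be a super vector space of dimension $(r_+|r_-)$, braided by $\xi$ times the signed flip. There is a constant $A$, depending only on $n$ and $r_++r_-$, such that
\[
H_i(B_d,V^{\otimes d})=0\qquad\text{for }\ i<\Big(1-\frac2n\Big)d-A.
\]
If $r_+,r_-\ge1$, then $H_{k(n-2)}(B_{kn},V^{\otimes kn})\ne0$ for every $k\ge1$, so the slope $1-\frac2n$ is optimal.
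\end{thm}

Dimension $(1|1)$ is the case that governs Gauss sums at primes. Theorem \ref{thm:slope} thus settles the topological form of Ma's question for squarefree orders.

\subsubsection{What remains open}

Our arithmetic results are upper bounds. We do not prove an asymptotic formula, or a lower bound, for the sum over primes. The exponent is attained by the sum over all moduli, to which the same method applies (Appendix \ref{app:sharp}). For orders that are not squarefree, we do not expect the exponent of Theorem \ref{thm:twisted} to be optimal. For higher prime powers it is weaker than Ma's.

\section{Notations and conventions}\label{not-conv}

\noindent{\bf Power series.} We write $F\preceq G$ if every coefficient of $F$ is at most the corresponding coefficient of $G$.

\medskip\noindent{\bf Words} are finite sequences in the ordered alphabet $\{1,\dots,r\}$. They are ordered lexicographically, and a proper prefix of a word is smaller than that word. A nonempty word is a \emph{Lyndon word} if it is strictly smaller than each of its nontrivial rotations. There are at most $r^e$ Lyndon words of length $e$.

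\medskip\noindent{\bf Algebras} are graded over $\cc$, with $R_0=\cc$ and with finite-dimensional graded pieces. The \emph{bar complex} of $R$ has $R_{>0}^{\otimes j}$ in homological degree $j$, with differential
\[
\partial[a_1|\cdots|a_j]=\sum_{k=1}^{j-1}(-1)^k[a_1|\cdots|a_ka_{k+1}|\cdots|a_j].
\]
Its homology is $\Tor^R(\cc,\cc)$. The \emph{Poincar\'e series} of $R$ is
\[
P_R(T,z)=\sum_{j,d}\dim\Tor_j^R(\cc,\cc)_d\,T^jz^d.
\]
It is multiplicative under tensor products.

\medskip\noindent{\bf Polynomials.} For a monic polynomial $f$ and any polynomial $a$, put $\Nm_f(a)=\Res(f,a)=\prod_{f(\theta)=0}a(\theta)$, with roots counted with multiplicity. Put $D(f)=\Nm_f(f')$. This is the discriminant up to sign, and
\begin{equation}\label{eq:disc}
D(f_1\cdots f_r)=\pm\prod_iD(f_i)\prod_{i<j}\Res(f_i,f_j)^2.
\end{equation}
We write $\mu$ for the M\"obius function of $\ff_q[t]$. Characters are extended by zero.

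\medskip\noindent{\bf Gauss sums.} Fix a nontrivial additive character $\psi$ of $\ff_q$. Let $\res$ denote the coefficient of $t^{-1}$ in the expansion of a rational function at infinity. For monic $f\in\ff_q[t]$ and nonzero $m\in\ff_q[t]$, put
\[
g_\chi(m,f)=q^{-\deg f/2}\sum_{a\bmod f}\chi(\Nm_f(a))\,\psi\big(\res(am/f)\big),\qquad g_\chi(f)=g_\chi(1,f).
\]

\section{Quantum shuffle algebras}

For words $u=i_1\cdots i_k$ and $v=j_1\cdots j_l$, put $c(u,v)=\prod_{a,b}c_{i_aj_b}$. In particular $c_\alpha=c(\alpha,\alpha)$. An \emph{interleaving} of a list of words is a way of arranging all their letters in a row that preserves the order within each word. Different interleavings may spell the same word.

\begin{defi}
The \emph{quantum shuffle algebra} $\A_c$ has the set of words as a basis and is graded by length. The product $u*v$ is a sum over all interleavings of $u$ and $v$. An interleaving contributes the word it spells, multiplied by a factor $c_{ij}$ for each pair consisting of a letter $i$ of $u$ and a letter $j$ of $v$ placed to the left of it.
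\end{defi}

\subsection{One letter}

When $r=1$ and $c_{11}=\gamma$, we write $\Gamma_\gamma$ for this algebra. It has a basis $x_0,x_1,\dots$ with
\[
x_ax_b=\binom{a+b}{a}_{\!\gamma}\,x_{a+b},
\]
where the coefficient is a Gaussian binomial. The following computation is classical; see \cite{etw} and the references there.

\begin{lm}\label{lm:oneletter}
The Poincar\'e series of $\Gamma_\gamma$ is $P_\gamma(T,z)$.
\end{lm}

\begin{proof}
The algebra is commutative, and $x_1^b=[b]_\gamma!\,x_b$. If $\gamma=1$ or $\gamma$ has infinite order, these coefficients are nonzero. Then $\Gamma_\gamma=\cc[x_1]$, which has Poincar\'e series $1+Tz$.

Suppose that $\gamma$ has order $N\ge2$. Then $x_1^N=0$. The Lucas formula for Gaussian binomials gives
\[
x_N^a\,x_1^b=a!\,[b]_\gamma!\,x_{aN+b}\qquad(a\ge0,\ 0\le b<N),
\]
and these coefficients are nonzero. Hence $\Gamma_\gamma\cong\cc[x_1]/(x_1^N)\otimes\cc[x_N]$. Over the first factor, the minimal resolution of $\cc$ has differentials $x_1,x_1^{N-1},x_1,x_1^{N-1},\dots$, which gives $(1+Tz)/(1-T^2z^N)$. The second factor gives $1+Tz^N$.
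\end{proof}

\subsection{Leading terms}

Every word $w$ is uniquely a concatenation $\alpha_1\cdots\alpha_k$ of Lyndon words with $\alpha_1\ge\dots\ge\alpha_k$ (the Chen--Fox--Lyndon theorem, see \cite{reutenauer}). Let $m_\alpha(w)$ be the number of factors equal to $\alpha$. We need the following form of Radford's theorem.

\begin{thm}[{\cite{radford}; \cite[Theorem 6.1]{reutenauer}}]\label{thm:radford}
Every interleaving of $\alpha_1,\dots,\alpha_k$ spells a word that is at most $w$. Exactly $\prod_\alpha m_\alpha(w)!$ interleavings spell $w$.
\end{thm}

Permuting equal factors already produces $\prod_\alpha m_\alpha(w)!$ interleavings that spell $w$. So in \emph{every} interleaving that spells $w$, each factor occupies consecutive positions and the factors appear in nonincreasing order.

\begin{defi}
For words $u,v$, let $u\star v$ be the word with $m_\alpha(u\star v)=m_\alpha(u)+m_\alpha(v)$ for all $\alpha$. Put
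\[
\sigma(u,v)=\prod_{\alpha<\beta}c(\alpha,\beta)^{m_\alpha(u)m_\beta(v)},
\]
where $\alpha,\beta$ run over Lyndon words.
\end{defi}

Under $\star$, the words form the free commutative monoid on the Lyndon words. The function $\sigma$ is nowhere zero and is multiplicative in each variable.

\begin{lm}\label{lm:leading}
Let $u,u',v$ be words.
\begin{enumerate}
\item Modulo the span of the words of length $|u|+|v|$ that are smaller than $u\star v$,
\[
u*v\equiv\sigma(u,v)\prod_\alpha\binom{m_\alpha(u)+m_\alpha(v)}{m_\alpha(u)}_{\!c_\alpha}\cdot(u\star v).
\]
\item If $|u'|=|u|$ and $u'<u$, then $u'\star v<u\star v$.
\end{enumerate}
\end{lm}

\begin{proof}
An interleaving of $u$ and $v$ is in particular an interleaving of all their Lyndon factors. By Theorem \ref{thm:radford} it spells a word that is at most $u\star v$. Equality holds exactly when it keeps the factors intact and merges the two nonincreasing lists of factors into one nonincreasing list.

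In such a merge, a factor $\beta$ of $v$ lies to the left of a factor $\alpha$ of $u$ whenever $\beta>\alpha$, and never when $\beta<\alpha$. These pairs contribute $\sigma(u,v)$. The only choice is, for each $\alpha$, how to interleave the copies of $\alpha$ from $u$ with those from $v$. Each inversion among these copies contributes $c_\alpha$, so the sum over the choices is the Gaussian binomial. This proves (1).

For (2), take an interleaving of $u'$ and $v$ that spells $u'\star v$, and write the letters of $u$ in the positions occupied by $u'$. The resulting word is strictly larger than $u'\star v$. It is spelled by an interleaving of $u$ and $v$, so it is at most $u\star v$.
\end{proof}

The coefficient in (1) may vanish. This causes no difficulty, since the filtration we now define does not depend on $c$.

\subsection{Filtering the bar complex}

\begin{prop}\label{prop:bar}
We have $P_{\A_c}(T,z)\preceq\prod_\alpha P_{c_\alpha}(T,z^{|\alpha|})$.
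\end{prop}

\begin{proof}
Fix $d$. The part of the bar complex of internal degree $d$ is finite-dimensional. Its basis consists of the symbols $[u_1|\cdots|u_j]$, where the $u_k$ are nonempty words of total length $d$. Label such a symbol by the word $u_1\star\dots\star u_j$.

By Lemma \ref{lm:leading}(1), the product $u_k*u_{k+1}$ is a multiple of $u_k\star u_{k+1}$ plus a combination of smaller words. In the differential, the first term preserves the label. By Lemma \ref{lm:leading}(2), the other terms strictly decrease it. The labels therefore define a finite filtration by subcomplexes. The associated graded complex has the same basis, and its differential uses only the leading term in Lemma \ref{lm:leading}(1).

Let $R=\bigotimes_\alpha\Gamma_{c_\alpha}$, where $x_a\in\Gamma_{c_\alpha}$ is given degree $a|\alpha|$. Only finitely many factors matter in each degree. Identify the word $u$ with $\bigotimes_\alpha x_{m_\alpha(u)}\in R$. The product in $R$ is then the leading term in Lemma \ref{lm:leading}(1), with the factor $\sigma(u,v)$ omitted. Consider the map
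\[
[u_1|\cdots|u_j]\longmapsto\prod_{k<l}\sigma(u_k,u_l)\cdot[u_1|\cdots|u_j].
\]
Since $\sigma$ is multiplicative in each variable, replacing $u_k|u_{k+1}$ by $u_k\star u_{k+1}$ divides the scalar by exactly $\sigma(u_k,u_{k+1})$. The map is therefore an isomorphism from the associated graded complex to the degree $d$ part of the bar complex of $R$.

Passing to the associated graded cannot decrease the dimension of homology, so $P_{\A_c}\preceq P_R$. Lemma \ref{lm:oneletter} identifies $P_R$ with the stated product.
\end{proof}

\section{Coloured configuration spaces}

Let $Z\subset\cc$ be a finite set. Let $\bd=(d_1,\dots,d_r)$ be a tuple of nonnegative integers, and put $|\bd|=\sum d_i$. We write $\conf_\bd(\cc\setminus Z)$ for the space of configurations of distinct points in $\cc\setminus Z$ with $d_i$ unordered points of colour $i$. Equivalently, it is the space of tuples $(f_1,\dots,f_r)$ of monic polynomials of degrees $d_i$ whose product is squarefree and has no root in $Z$.

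\begin{defi}
A rank one local system on $\conf_\bd(\cc\setminus Z)$ has \emph{type $c$} if its monodromy is $-c_{ii}$ around the divisor $D(f_i)=0$, and $c_{ij}c_{ji}$ around the divisor $\Res(f_i,f_j)=0$ for $i\ne j$. There is no condition on the monodromy at the points of $Z$.
\end{defi}

The first loop exchanges two nearby points of colour $i$. The second moves a point of colour $i$ once around a nearby point of colour $j$. For $Z=\emptyset$ the space is the complement of these divisors in an affine space, so these loops generate its first homology. In that case a local system is determined by its type.

Given local systems $\LL_\bd$ of type $c$, one for each $\bd$, put
\[
b_Z(j,d)=\sum_{|\bd|=d}\dim H_c^{d+j}\big(\conf_\bd(\cc\setminus Z),\LL_\bd\big).
\]
We write $b(j,d)$ when $Z$ is empty.

\subsection{The plane}

The basis vectors of $V_c^{\otimes d}$ in which each $v_i$ occurs $d_i$ times span a subrepresentation of $B_d$. It is induced from a character of $\pi_1\conf_\bd(\cc)$, and the formula for the braiding shows that this character has type $c$. Configuration spaces of the plane are aspherical. Shapiro's lemma and Poincar\'e duality therefore give
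\begin{equation}\label{eq:shapiro}
b(j,d)=\dim H_{d-j}(B_d,V_c^{\otimes d}).
\end{equation}

\begin{thm}[Ellenberg--Tran--Westerland \cite{etw}]\label{thm:etw}
Let $V$ be a finite-dimensional braided vector space over $\cc$, and let $\A$ be the quantum shuffle algebra of its dual, with the braiding multiplied by $-1$. Then
\[
H_i(B_d,V^{\otimes d})\cong\operatorname{Ext}_{\A}^{d-i,\,d}(\cc,\cc),
\]
where the second index is the internal degree.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:product}]
For $V=V_c$, the algebra in Theorem \ref{thm:etw} is $\A_{c'}$. Depending on the convention for duals, $c'$ is obtained from $c$ by possibly transposing it and possibly inverting its entries. Neither operation changes the order of any $c_\alpha$, so neither changes $P_{c_\alpha}$. Since $\operatorname{Ext}$ is the graded dual of $\Tor$, the theorem follows from Proposition \ref{prop:bar}.
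\end{proof}

\subsection{The punctured plane}

We treat punctures by the standard device of cutting along rays. For a description of the full chain complex in terms of shuffle algebras, see \cite{hoang}.

\begin{lm}\label{lm:punctures}
If $Z$ has $s$ elements, then
\[
\sum_{j,d}b_Z(j,d)\,T^jz^d\ \preceq\ (1-rz)^{-s}\sum_{j,d}b(j,d)\,T^jz^d.
\]
\end{lm}

\begin{proof}
Choose disjoint parallel closed rays starting at the points of $Z$. Their complement $U$ admits an orientation-preserving homeomorphism to $\cc$. The configurations with at least $k$ points on the rays form a closed subset $X_k\subset\conf_\bd(\cc\setminus Z)$.

A component of $X_k\setminus X_{k+1}$ is specified by reading the colours along each ray, which gives an $s$-tuple of words of total length $k$. The component is homeomorphic to $\mathbb{R}^k\times\conf_{\bd'}(U)$, where $\bd'$ counts the remaining points. On the second factor, $\LL_\bd$ restricts to the local system of type $c$. The compactly supported cohomology of the component in degree $d+j$ is therefore that of $\conf_{\bd'}(\cc)$ in degree $(d-k)+j$.

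Dimensions of compactly supported cohomology are subadditive along a closed filtration. Now sum over $\bd$, and note that $s$-tuples of words have generating function $(1-rz)^{-s}$.
\end{proof}

\subsection{Vanishing and growth}

\begin{defi}
A Lyndon word $\alpha$ is \emph{torsion} if $c_\alpha$ has finite order $N_\alpha\ge2$. Its \emph{period} is then $D_\alpha=N_\alpha|\alpha|$.
\end{defi}

\begin{prop}\label{prop:growth}
Let $\nu\ge2$ be an integer, and suppose that every torsion Lyndon word has period at least $\nu$. Put $A=r+r^2+\dots+r^\nu$.
\begin{enumerate}
\item We have $b(j,d)=0$ for $j>2d/\nu+A$.
\item There is a constant $K=K(r,\nu)$ such that for every real $T\ge\sqrt{r^\nu+1}$ and every $Z$ with $s$ elements,
\[
\sum_jb_Z(j,d)\,T^j\le K\,(d+1)^A\,\big(1-rT^{-2/\nu}\big)^{-s}\,T^{2d/\nu+A}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:product} and \eqref{eq:shapiro}, the generating function of the $b(j,d)$ is bounded coefficientwise by
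\begin{equation}\label{eq:majorant}
\prod_\alpha\big(1+Tz^{|\alpha|}\big)\prod_{\alpha\text{ torsion}}\frac{1+Tz^{D_\alpha}}{1-T^2z^{D_\alpha}}.
\end{equation}
Call $j-2d/\nu$ the excess of the monomial $T^jz^d$. Since $D_\alpha\ge\nu$, the monomials $Tz^{D_\alpha}$ and $T^2z^{D_\alpha}$ have excess at most $0$. So does $Tz^{|\alpha|}$, unless $|\alpha|<\nu/2$. There are at most $A$ such short words. Each is used at most once in a term of the product, and each contributes excess less than $1$. This proves (1).

For (2), first take $Z=\emptyset$ and $T=T_0=\sqrt{r^\nu+1}$. The case $d=0$ is trivial, so assume $d\ge1$. Put $z_0=T_0^{-2/\nu}$. Then $rz_0<1$, and hence
\[
\sum_\alpha z_0^{|\alpha|}\le\Sigma:=\sum_{e\ge1}(rz_0)^e<\infty.
\]
We evaluate \eqref{eq:majorant} at $(T_0,\rho z_0)$, where $\rho=d/(d+1)$. The product of all the numerators is at most $\exp(2T_0\Sigma)$. The denominator attached to $\alpha$ is $1-z_0^{D_\alpha-\nu}\rho^{D_\alpha}$. There are two cases.
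\begin{itemize}
\item At most $A$ words have $D_\alpha=\nu$. For each of them the denominator is at least $1-\rho=1/(d+1)$.
\item For the other words, the numbers $y_\alpha=z_0^{D_\alpha-\nu}$ satisfy $y_\alpha\le z_0$ and $\sum y_\alpha\le z_0^{-\nu}\Sigma$. Thus $\prod(1-y_\alpha)^{-1}\le\exp\big(z_0^{-\nu}\Sigma/(1-z_0)\big)$.
\end{itemize}
So the value of \eqref{eq:majorant} is $O_{r,\nu}((d+1)^A)$. All coefficients are nonnegative and $\rho^{-d}<3$, so
\[
\sum_jb(j,d)\,T_0^j\le K\,(d+1)^A\,T_0^{2d/\nu}
\]
for a suitable $K=K(r,\nu)$.

For $T\ge T_0$, part (1) gives $T^j\le T_0^j\,(T/T_0)^{2d/\nu+A}$ whenever $b(j,d)\ne0$. This proves (2) for $Z=\emptyset$.

For general $Z$, write $(1-rz)^{-s}=\sum_kh_kz^k$. By Lemma \ref{lm:punctures} and the case just proved,
\[
\sum_jb_Z(j,d)\,T^j\le\sum_{k\le d}h_k\sum_jb(j,d-k)\,T^j\le K(d+1)^A\,T^{2d/\nu+A}\sum_{k\ge0}h_kT^{-2k/\nu}.
\]
The last sum equals $(1-rT^{-2/\nu})^{-s}$.
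\end{proof}

\subsection{Multiples of the signed flip}

Let $\xi$ be a root of unity and let $J\subset\{1,\dots,r\}$. Define the matrix $c=c(\xi,J)$ by
\[
c_{ij}=\xi\quad\text{if $i$ and $j$ both lie in $J$},\qquad c_{ij}=-\xi\quad\text{otherwise}.
\]
Then $V_c$ is the super vector space whose odd basis vectors are indexed by $J$, braided by $\xi$ times the signed flip.

\begin{lm}\label{lm:period}
Suppose that $\xi^2$ has order $n$. For the matrix $c(\xi,J)$, the period of every torsion Lyndon word is a multiple of $\kappa(n)$.
\end{lm}

\begin{proof}
Let $e=|\alpha|$ and $N=N_\alpha$. Every entry of $c$ has square $\xi^2$, so $c_\alpha^2=(\xi^2)^{e^2}$. Since $c_\alpha^N=1$, we get $n\mid Ne^2$. Hence $n\mid(Ne)^2$, which means that $\kappa(n)\mid Ne$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Here $\kappa(n)=n$. The vanishing follows from Lemma \ref{lm:period}, Proposition \ref{prop:growth}(1) and \eqref{eq:shapiro}.

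Since $n$ is odd, one of $\xi$ and $-\xi$ has order exactly $n$. If $r_+,r_-\ge1$, some diagonal entry $c_{ii}$ therefore has order $n$. The line spanned by $v_i^{\otimes d}$ is a direct summand of the representation $V^{\otimes d}$. By Theorem \ref{thm:etw} and Lemma \ref{lm:oneletter}, the homology of these summands has generating function $P_{c_{ii}}(T,z)$. The coefficient of $T^{2k}z^{kn}$ in this series is nonzero, which gives a nonzero class in $H_{kn-2k}(B_{kn},V^{\otimes kn})$.
\end{proof}

\section{Applications}

\subsection{Characters of the discriminant}

Let $M\in\ff_q[t]$ be squarefree, let $\lambda_1,\dots,\lambda_r$ be Dirichlet characters modulo $M$, and let $J\subset\{1,\dots,r\}$. Put
\[
S(\bd)=\sum_{f_1,\dots,f_r}\chi\big(D(f_1\cdots f_r)\big)\prod_{i=1}^r\lambda_i(f_i)\prod_{i\in J}\mu(f_i),
\]
where $f_i$ runs over the monic polynomials of degree $d_i$.

\begin{thm}\label{thm:sums}
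Suppose that $\chi^2$ has order $n\ge2$. Put $\nu=\kappa(n)$ and assume $q>r^\nu$. There is a constant $C=C(r,\nu)$ such that for all $d\ge1$,
\[
\sum_{|\bd|=d}|S(\bd)|\le(qd)^C\,\big(1-rq^{-1/\nu}\big)^{-\deg M}\,q^{(\frac12+\frac1\nu)d}.
\]
\end{thm}

\begin{proof}
Let $X_\bd$ be the variety over $\ff_q$ of tuples $(f_1,\dots,f_r)$ whose product is squarefree and prime to $M$. Only points of $X_\bd$ contribute to $S(\bd)$. Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb{Q}}_\ell\cong\cc$. Let $\FF_\bd$ be the tensor product of the following rank one lisse sheaves on $X_\bd$:
\begin{itemize}
\item the Kummer sheaf with trace function $\chi(D(f_1\cdots f_r))$;
\item for each $i$, the pullback under $f_i\mapsto f_i\bmod M$ of the sheaf with trace function $\lambda_i$ on the torus $(\ff_q[t]/M)^\times$, obtained from the Lang isogeny;
\item for each $i\in J$, the sheaf given by the sign character of the permutations of the roots of $f_i$, whose trace function is $(-1)^{d_i}\mu(f_i)$.
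\end{itemize}
The sheaf $\FF_\bd$ has finite order, so it is pure of weight $0$. By Deligne \cite{weil2}, the eigenvalues of Frobenius on $H_c^k$ have absolute value at most $q^{k/2}$. The trace formula gives
\[
|S(\bd)|\le\sum_k q^{k/2}\dim H_c^k\big(X_{\bd,\overline{\ff}_q},\FF_\bd\big).
\]
By Lemma \ref{lm:comparison} in Appendix \ref{app:comparison}, these dimensions are those of a local system of type $c(\xi,J)$ on $\conf_\bd(\cc\setminus Z)$. Here $\xi$ has the same order as $\chi$, the set $Z$ has $\deg M$ elements, and neither depends on $\bd$. Hence
\[
\sum_{|\bd|=d}|S(\bd)|\le q^{d/2}\sum_jb_Z(j,d)\,q^{j/2}.
\]
By Lemma \ref{lm:period} we may apply Proposition \ref{prop:growth}(2) with $T=\sqrt q$. Finally, $K(d+1)^Aq^{A/2}\le(qd)^C$ for a suitable $C=C(r,\nu)$.
\end{proof}

\subsection{Gauss sums at primes}

Let $\tau=q^{-1/2}\sum_{x\in\ff_q}\chi(x)\psi(x)$, so that $|\tau|=1$. The next formula is well known; compare \cite[Section 2]{sawin}.

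\begin{lm}\label{lm:gauss}
For every monic $f$ of degree $d$, we have $g_\chi(f)=(-\tau)^d\mu(f)\chi(D(f))$.
\end{lm}

\begin{proof}
Suppose that $\pi^2\mid f$. Then $\Nm_f(a)$ is unchanged when $a$ is replaced by $a+hf/\pi$, while $\sum_{h\bmod\pi}\psi(\res(h/\pi))=0$. So both sides vanish.

If $f$ is squarefree, the residue theorem shows that $\res(a/f)$ is the trace of $a/f'$ from $\ff_q[t]/f$ to $\ff_q$. Substituting $a=f'x$ extracts the factor $\chi(D(f))$. What remains is the product, over $\pi\mid f$, of the normalized Gauss sums of the fields $\ff_q[t]/\pi$. By the Hasse--Davenport relation, each of these equals $-(-\tau)^{\deg\pi}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:twisted} and \ref{thm:squarefree}]
Let $f$ be monic and squarefree of degree $d\ge1$. The sum
\[
\sum_{f_1f_2=f}\deg(f_1)\,\mu(f_2)
\]
is the von Mangoldt function of $f$. It equals $d$ if $f$ is irreducible and $0$ otherwise. Take $r=2$, $J=\{2\}$ and $\lambda_1=\lambda_2=\lambda$. Since $\chi(D(f))$ vanishes unless $f$ is squarefree,
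\[
d\sum_{\deg\pi=d}\lambda(\pi)\chi(D(\pi))=\sum_{a=0}^da\,S(a,d-a).
\]
By Lemma \ref{lm:gauss}, $g_\chi(\pi)=-(-\tau)^d\chi(D(\pi))$ for every prime of degree $d$. The left side of \eqref{eq:main} is therefore at most $\sum_a|S(a,d-a)|$, and Theorem \ref{thm:sums} gives Theorem \ref{thm:twisted}.

If $n$ is odd and squarefree and $\chi$ has order $n$ or $2n$, then $\chi^2$ has order $n$ and $\kappa(n)=n$. Taking $M=1$ gives Theorem \ref{thm:squarefree}.
\end{proof}

\begin{cor}\label{cor:shift}
Under the hypotheses of Theorem \ref{thm:twisted}, the right side of \eqref{eq:main} also bounds
\[
\Big|\sum_{\deg\pi=d}g_\chi(m,\pi)\Big|\qquad\text{and}\qquad\Big|\sum_{\substack{\deg\pi=d\\ \pi\equiv a\bmod M}}g_\chi(\pi)\Big|,
\]
for every nonzero $m$ with radical $M$ and every $a$ prime to $M$.
\end{cor}

\begin{proof}
We have $g_\chi(m,\pi)=\overline{\chi}(\Nm_\pi(m))\,g_\chi(\pi)$. If $m$ has leading coefficient $m_0$, then
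\[
\Nm_\pi(m)=(-1)^{d\deg m}\,m_0^d\prod_{m(\theta)=0}\pi(\theta).
\]
For fixed $d$, the function $\overline{\chi}(\Nm_\pi(m))$ is thus a constant of absolute value $1$ times a Dirichlet character modulo $M$. This proves the first bound. The second follows from the orthogonality of Dirichlet characters.
\end{proof}

\begin{appendices}

\section{Comparison with characteristic zero}\label{app:comparison}

We keep the notation of the proof of Theorem \ref{thm:sums}.

\begin{lm}\label{lm:comparison}
There are a set $Z\subset\cc$ with $\deg M$ elements and a root of unity $\xi$ of the same order as $\chi$ with the following property. For each $\bd$ there is a local system $\LL_\bd$ of type $c(\xi,J)$ such that, for all $k$,
\[
\dim H_c^k\big(X_{\bd,\overline{\ff}_q},\FF_\bd\big)=\dim H_c^k\big(\conf_\bd(\cc\setminus Z),\LL_\bd\big).
\]
\end{lm}

\begin{proof}
Let $z_1,\dots,z_s\in\overline{\ff}_q$ be the roots of $M$. Evaluation at these roots splits the torus $(\ff_q[t]/M)^\times$ over $\overline{\ff}_q$, and the Lang isogeny has degree prime to $q$. So there are an integer $E$ prime to $q$, a faithful character $\omega$ of the group of $E$-th roots of unity, and integers $e_0,e_{ik}$, all independent of $\bd$, with the following property. Geometrically, $\FF_\bd$ is the product of the sign sheaves for $i\in J$ with the Kummer sheaf $\mathcal K$ attached to $\omega$ and to the unit
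\[
F=D(f_1\cdots f_r)^{e_0}\prod_{i,k}f_i(z_k)^{e_{ik}}.
\]
Moreover, $\omega^{e_0}$ has the same order as $\chi$.

Let $W$ be the ring of Witt vectors of $\overline{\ff}_q$. Lift the $z_k$ to $W$, and fix an embedding $W\hookrightarrow\cc$. Let $Z$ be the image of the lifted points. The variety $X_\bd$, the unit $F$, the sheaf $\mathcal K$ and the sign sheaves are now all defined over $W$.

Let $Y\to X_\bd$ be the cover obtained by ordering the roots of each $f_i$. It is a finite \'etale Galois cover with group $G=\prod_iS_{d_i}$. The scheme $Y$ is the complement in $\mathbb{P}^d_W$ of the hyperplanes
\[
x_0=0,\qquad x_a=x_b,\qquad x_a=z_kx_0\qquad(1\le a,b\le d,\ a\ne b).
\]
The differences between distinct $z_k$ are units. Every intersection of these hyperplanes is therefore empty or a linear subspace that is smooth over $W$. Blowing up these intersections in order of increasing dimension, as in \cite{dcp}, gives a smooth projective compactification of $Y$ over $W$ whose boundary has relative normal crossings.

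We use the tame specialization theorem \cite[4.7.1]{katz}. It says that on the complement of a relative normal crossings divisor in a smooth proper scheme, a lisse sheaf that is tame along the divisor has lisse compactly supported direct images on the base. The pullback of $\mathcal K$ to $Y$ is tame, since $E$ is invertible in $W$. It is also $G$-equivariant. Hence its compactly supported cohomology groups over $\overline{\ff}_q$ and over $\cc$ are isomorphic as representations of $G$.

On both fibres, take the isotypic component for the character $\prod_{i\in J}\operatorname{sgn}_i$ of $G$. Over $\overline{\ff}_q$ this gives the cohomology of $\FF_\bd$. Over $\cc$, by Artin's comparison theorem, it gives the cohomology of a rank one local system $\LL_\bd$ on $\conf_\bd(\cc\setminus Z)$.

It remains to identify the type. Let $\xi$ be the monodromy of the Kummer sheaf of $\omega^{e_0}$ around $0\in\cc$. By \eqref{eq:disc}, the function $D(f_1\cdots f_r)$ vanishes to order one along $D(f_i)=0$, and to order two along $\Res(f_i,f_j)=0$. The monodromy of $\LL_\bd$ around the first divisor is therefore $\xi$ for $i\notin J$ and $-\xi$ for $i\in J$. Around the second it is $\xi^2$. This is type $c(\xi,J)$.
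\end{proof}

\section{The sum over all moduli}\label{app:sharp}

The following evaluation is the simplest case of the work of Hoffstein \cite{hoffstein} and Patterson \cite{patterson07}. Together with Lemma \ref{lm:gauss}, it shows that for odd squarefree $n$ the exponent in Theorem \ref{thm:sums} cannot be lowered, already for $r=1$, $J=\{1\}$ and $M=1$.

\begin{prop}
If $\chi$ has order $n\ge2$ and $d$ is a positive multiple of $n$, then
\[
\sum_{\substack{f\text{ monic}\\ \deg f=d}}g_\chi(f)=\Big(1-\frac1q\Big)\,q^{(\frac12+\frac1n)d}.
\]
\end{prop}

\begin{proof}
Write each nonzero residue modulo $f$ as $xh$, where $x\in\ff_q^\times$ and $h$ is monic of degree less than $d$. Then $\res(xh/f)$ is the coefficient of $t^{d-1}$ in $xh$, which does not depend on $f$. Since $n\mid d$, we have $\chi(\Nm_f(xh))=\chi(\Nm_h(f))$.

As a function of $f$, this is a Dirichlet character modulo $h$. It is principal exactly when $h=k^n$ for some monic $k$. Its sum over $f$ is then $q^{d-\deg k}\varphi(k)$, where $\varphi$ is Euler's function, and otherwise its sum is $0$.

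An $n$-th power cannot have degree $d-1$. So for $h=k^n$ the residue vanishes, and the sum over $x$ contributes a factor $q-1$. Using $\sum_{\deg k=e}\varphi(k)=q^{2e}-q^{2e-1}$ for $e\ge1$, we obtain
\[
q^{d/2}\sum_fg_\chi(f)=(q-1)\,q^d\sum_{\deg k<d/n}q^{-\deg k}\varphi(k)=(q-1)\,q^d\,q^{d/n-1}.\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
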